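# A short proof of the topological formula for the ℚ-factoriality defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi\colon Y\to X$ be a resolution of a normal projective variety of dimension $n$. Jung and Saito, extending work of Park and Popa, proved that the rank of Weil divisors modulo Cartier divisors is at most $h^{2n-2}(X)-h^2(X)$ if $R^1\pi_*\mathcal O_Y=0$, with equality if also $R^2\pi_*\mathcal O_Y=0$. Both papers use intersection cohomology, the decomposition theorem and mixed Hodge modules. We give a short proof that uses none of these, by working on the smooth locus of $X$. The inequality needs no Hodge theory at all.

## 1. Introduction

We work over $\mathbb C$ and write $h^k=\dim H^k(-,\mathbb Q)$. For a normal variety $X$, let $\operatorname{Div}(X)$ be the group of Weil divisors and $\operatorname{CDiv}(X)$ the subgroup of Cartier divisors. The *ℚ-factoriality defect* $\sigma(X)$ is the rank of $\operatorname{Div}(X)/\operatorname{CDiv}(X)$.

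**Theorem** (Jung–Saito [JS, Theorem 1]). *Let $X$ be a connected normal projective variety of dimension $n\ge2$, and let $\pi\colon Y\to X$ be a resolution of singularities.*

**(a)** *If $R^1\pi_*\mathcal O_Y=0$, then*
$$\sigma(X)\le h^{2n-2}(X)-h^2(X).$$
*In particular, $X$ is then ℚ-factorial if $h^{2n-2}(X)=h^2(X)$, for instance if $n=2$.*

**(b)** *If $R^1\pi_*\mathcal O_Y=R^2\pi_*\mathcal O_Y=0$, then $\sigma(X)=h^{2n-2}(X)-h^2(X)$.*

### Previous results

Namikawa and Steenbrink [NS, Theorem 3.2] proved the equality for threefolds with isolated rational singularities and $H^2(X,\mathcal O_X)=0$. Park and Popa [PP, Theorem A] proved it for rational singularities in every dimension, as a case of a more general formula involving $IH^2(X)$. Jung and Saito obtained the statement above.

To my knowledge, [PP] and [JS] give the only earlier proofs in arbitrary dimension. Both compare $H^2(X)$ with $H^{2n-2}(X)$ through $IH^2(X)$, using mixed Hodge modules and the decomposition theorem. The proof in [JS] also uses cubic hyperresolutions, Kollár's torsion-freeness for Hodge modules, an induction on the Hodge types of the stalks of the intersection complex, and a comparison of Picard varieties.

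### What is new

The contribution is the proof. We replace $IH^2(X)$ by the ordinary cohomology $H^2(U)$ of the smooth locus $U$, which has dimension $h^{2n-2}(X)$ by Poincaré duality.

1. Part (a) follows from an injection of abelian groups
$$\operatorname{Div}(X)/\operatorname{CDiv}(X)\hookrightarrow H^2(U,\mathbb Z)/H^2(X,\mathbb Z),$$
obtained directly from the exponential sequence (§3). This is slightly stronger than (a), since it also controls torsion.
2. Part (b) says that this injection has finite cokernel. The main point is that every class in $H^2(U,\mathbb Q)$ extends to $Y$. We check this on one general surface section, where it is immediate (§4).

The proof is complete at the end of §4, and it uses Hodge theory only on smooth varieties. An optional appendix reproves the extension step by a sum-of-squares identity. With that variant, no mixed Hodge structure appears anywhere.

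### Borrowed ideas

Pushing forward the exponential sequence is standard; see Kollár–Mori [KM, §12.1], [BL, Lemma 2.1] and [JS, Remark 2.9]. Lemma 2 below is essentially the dual of [KM, (12.1.3)], and we include a proof. Recording a divisor by its Chern class on the smooth locus goes back, in local form, to Mumford [Mu] and Flenner [Fl]. For isolated singularities, Lemma 3 is a case of the known semipurity of links; see [Na]. None of these results is used as an input.

## 2. Notation and standard facts

Put $\Sigma=\operatorname{Sing}X$ and $U=X\setminus\Sigma$. By normality, $\dim\Sigma\le n-2$.

The sheaves $R^k\pi_*\mathcal O_Y$ do not depend on the resolution. So we may take $\pi$ to be a composition of blow-ups with centres over $\Sigma$, such that $E=\pi^{-1}(\Sigma)$ is a simple normal crossing divisor with components $E_i$. Then $Y$ is projective and $Y\setminus E=U$.

We use the classical topology and analytic sheaves. By GAGA, this changes neither the hypotheses nor the Picard groups of projective schemes.

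We freely use the Leray spectral sequence, proper base change, Poincaré–Lefschetz duality, Bertini's theorem, and the classical Hodge theory of smooth projective varieties. Part (b) also uses three general theorems.

**(N) Numerical triviality** [La, Corollary 1.4.38]. If a line bundle $L$ on a projective scheme has degree $0$ on every curve, then a positive power of $L$ is algebraically equivalent to zero. In particular, $c_1(L)$ is torsion.

**(L) Lefschetz hyperplane theorem** [GM, Part II, §§1.1–1.2]. Let $U\subset\mathbb P^d$ be a smooth connected locally closed subvariety of dimension $n\ge2$. For a general linear subspace $\Lambda$ of codimension $n-2$, the map $H^2(U,\mathbb Q)\to H^2(U\cap\Lambda,\mathbb Q)$ is injective.

**(W) Weights on smooth varieties** [De, 2.3.5 and 3.2.17]. For a smooth variety $V$ with smooth projective compactification $\overline V$, the image of $H^2(\overline V,\mathbb Q)$ in $H^2(V,\mathbb Q)$ is the weight subspace $W_2$. Pull-back maps are strictly compatible with weights.

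The appendix removes the need for (L) and (W).

## 3. The inequality

Assume from now on that $R^1\pi_*\mathcal O_Y=0$.

Since $X$ is normal, $\pi_*$ takes the exponential sequence $0\to\mathbb Z\to\mathcal O_Y\to\mathcal O_Y^*\to0$ to the exponential sequence of $X$, which is exact. The rest of the long exact sequence is therefore
$$0\to R^1\pi_*\mathbb Z\to R^1\pi_*\mathcal O_Y\to R^1\pi_*\mathcal O_Y^*\xrightarrow{\,c_1\,}R^2\pi_*\mathbb Z\to R^2\pi_*\mathcal O_Y.\tag{1}$$
So the map $c_1$ in (1) is injective, and $R^1\pi_*\mathbb Z=0$. By proper base change,
$$H^1(F,\mathbb Q)=0\quad\text{for every fibre $F$ of }\pi.\tag{2}$$
The Leray spectral sequences now give a commutative diagram with exact rows, whose vertical maps are first Chern classes:
$$\begin{array}{ccccccc}
0&\to&\operatorname{Pic}X&\xrightarrow{\pi^*}&\operatorname{Pic}Y&\to&H^0(X,R^1\pi_*\mathcal O_Y^*)\\
&&\downarrow&&\downarrow&&\downarrow\\
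0&\to&H^2(X,\mathbb Z)&\xrightarrow{\pi^*}&H^2(Y,\mathbb Z)&\to&H^0(X,R^2\pi_*\mathbb Z).
\end{array}\tag{3}$$
The right vertical map is injective. By (2), the bottom row is also exact with $\mathbb Q$-coefficients.

For a Weil divisor $D$ on $X$, put $c(D)=c_1(\mathcal O_U(D))\in H^2(U,\mathbb Z)$.

**Lemma 1.** *If $c(D)=\alpha|_U$ with $\alpha\in H^2(X,\mathbb Z)$, then $D$ is Cartier and $\alpha=c_1(\mathcal O_X(D))$.*

*Proof.* By duality, $H^2(Y,U;\mathbb Z)\cong H_{2n-2}(E,\mathbb Z)$. So the kernel of $H^2(Y,\mathbb Z)\to H^2(U,\mathbb Z)$ is generated by the classes $[E_i]$. Let $D'$ be the strict transform of $D$. The class $\pi^*\alpha-[D']$ lies in this kernel, so there are integers $m_i$ with
$$\pi^*\alpha=c_1(L),\qquad L=\mathcal O_Y\Big(D'+\sum m_iE_i\Big).$$
By (3), $L$ maps to zero in $H^0(X,R^2\pi_*\mathbb Z)$, hence already in $H^0(X,R^1\pi_*\mathcal O_Y^*)$. Thus $L\cong\pi^*M$ for some $M\in\operatorname{Pic}X$. We have $c_1(M)=\alpha$, because $\pi^*$ is injective on $H^2$.

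By GAGA, $M$ and the isomorphism $L\cong\pi^*M$ are algebraic. Restricting gives $M|_U\cong\mathcal O_U(D)$. Since $X$ is normal and $\Sigma$ has codimension at least $2$, it follows that $\mathcal O_X(D)\cong M$. ∎

**Proof of (a).** Lemma 1 with $D=0$ shows that $H^2(X,\mathbb Z)\to H^2(U,\mathbb Z)$ is injective. For general $D$, it shows that $c$ induces an injection
$$\operatorname{Div}(X)/\operatorname{CDiv}(X)\hookrightarrow H^2(U,\mathbb Z)/H^2(X,\mathbb Z).\tag{4}$$
Since $\Sigma$ has real dimension at most $2n-4$, we have $H^{2n-2}(X,\mathbb Q)=H_c^{2n-2}(U,\mathbb Q)$, which is dual to $H^2(U,\mathbb Q)$. So the target of (4) has rank $h^{2n-2}(X)-h^2(X)$. ∎

## 4. The equality

Let $N\subset H^2(Y,\mathbb Q)$ be the span of the divisor classes.

**Lemma 2.** *If also $R^2\pi_*\mathcal O_Y=0$, then $H^2(Y,\mathbb Q)=N+\pi^*H^2(X,\mathbb Q)$.*

*Proof.* Fix an ample class $\kappa$ on $Y$. By the Hodge index theorem, the form $(x,y)\mapsto\int_Y xy\,\kappa^{n-2}$ is nondegenerate on $N$. Hence $H^2(Y,\mathbb Q)=N\oplus N^\perp$, and it suffices to show that every $t\in N^\perp$ comes from $X$. After scaling, we may lift $t$ to an integral class.

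By hard Lefschetz and the Lefschetz $(1,1)$-theorem, the class of every curve in $Y$ lies in $\kappa^{n-2}N$. So $t$ has degree $0$ on every curve.

Let $F$ be a fibre of $\pi$. The map $c_1$ in (1) is now surjective, so on a neighbourhood of $F$ we have $t=c_1(L)$ for a holomorphic line bundle $L$. The restriction $L|_F$ is algebraic by GAGA and has degree $0$ on every curve. By (N), $t|_F=0$ in $H^2(F,\mathbb Q)$.

Thus $t$ vanishes in every stalk of $R^2\pi_*\mathbb Q$. The bottom row of (3), with $\mathbb Q$-coefficients, gives $t\in\pi^*H^2(X,\mathbb Q)$. ∎

**Lemma 3.** *The restriction $H^2(Y,\mathbb Q)\to H^2(U,\mathbb Q)$ is surjective.*

*Proof.* Embed $X$ in $\mathbb P^d$ and take a general linear subspace $\Lambda$ of codimension $n-2$. Put
$$S=\pi^{-1}(X\cap\Lambda),\qquad C=S\cap E,\qquad V=S\setminus C=U\cap\Lambda.$$
By Bertini, $S$ is a smooth projective surface and $C$ is a simple normal crossing curve on it, possibly empty.

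The set $\Sigma\cap\Lambda$ is finite, so $C=\pi^{-1}(\Sigma\cap\Lambda)$ is a finite disjoint union of fibres of $\pi$. By (2), $H_1(C,\mathbb Q)=0$. The exact sequence
$$H^2(S,\mathbb Q)\to H^2(V,\mathbb Q)\to H^3(S,V;\mathbb Q)\cong H_1(C,\mathbb Q)=0$$
and (W) give $H^2(V,\mathbb Q)=W_2H^2(V,\mathbb Q)$.

By (L), $H^2(U,\mathbb Q)$ injects into $H^2(V,\mathbb Q)$. Strictness then gives $H^2(U,\mathbb Q)=W_2H^2(U,\mathbb Q)$, and by (W) this is the image of $H^2(Y,\mathbb Q)$. ∎

**Proof of (b).** A divisor $G$ on $Y$ satisfies $[G]|_U=c(\pi_*G)$. So by Lemmas 2 and 3, $H^2(U,\mathbb Q)$ is spanned by $H^2(X,\mathbb Q)$ and the classes $c(D)$. Hence (4) becomes an isomorphism after tensoring with $\mathbb Q$, and $\sigma(X)=h^{2n-2}(X)-h^2(X)$. ∎

This completes the proof of the Theorem.

## Appendix. Lemma 3 without mixed Hodge theory

This appendix is not needed above. It deduces Lemma 3 from (2) without using (L) or (W). The positivity argument is modelled on Mumford's proof that exceptional curves have a negative definite intersection matrix [Mu]. Identity (6) is a weighted form of the usual relation between Gysin and restriction maps in weight spectral sequences; compare [GN]. Cohomology has complex coefficients here.

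Keep $S$ and $C$ from the proof of Lemma 3. Since $H_1(C,\mathbb Q)=0$, the components of $C$ are rational and its dual graph is a forest.

Let $\ell\in H^2(Y)$ be the pull-back of the hyperplane class. Since $\pi$ is a composition of blow-ups with exceptional locus $E$, there are rational numbers $a_i>0$ such that
$$\kappa=\ell-\sum a_i[E_i]$$
is ample. Represent $\kappa$ by a Kähler form and $\ell$ by a semipositive form.

**Step 1: two operators.** For a tuple $I=(i_1,\dots,i_q)$ of distinct indices, put $E_I=\bigcap_sE_{i_s}$ and $a_I=\prod_sa_{i_s}$, with $E_\emptyset=Y$. Write $I_s$ for $I$ with $i_s$ removed, and $jI$ for $(j,i_1,\dots,i_q)$.

Let $K^q$ be the space of alternating families $\theta=(\theta_I)_{|I|=q}$ with $\theta_I\in H^*(E_I)$. Define $\delta\colon K^q\to K^{q+1}$ and $\gamma\colon K^{q+1}\to K^q$ by
$$(\delta\theta)_I=\sum_s(-1)^{s-1}\theta_{I_s}|_{E_I},\qquad(\gamma\theta)_I=\sum_{j\notin I}a_j\,\iota_*\theta_{jI},$$
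where $\iota_*$ is the Gysin map of $E_{jI}\subset E_I$. Both operators commute with multiplication by $\ell$ and by $\kappa$.

The pairing $\langle\theta,\eta\rangle=\sum_Ia_I\int_{E_I}\theta_I\wedge\overline{\eta_I}$, summed over increasing tuples, is nondegenerate by Poincaré duality. The projection formula gives
$$\langle\gamma\xi,\eta\rangle=\langle\xi,\delta\eta\rangle.\tag{5}$$
Moreover,
$$\gamma\delta+\delta\gamma=\text{multiplication by }\ell-\kappa.\tag{6}$$
Indeed, put $R_I=\sum_{j\notin I}\sum_s(-1)^{s-1}a_j\,\iota_*(\theta_{jI_s}|_{E_{jI}})$. Transversality and the self-intersection formula give
$$(\gamma\delta\theta)_I=\sum_{j\notin I}a_j[E_j]\,\theta_I-R_I,\qquad(\delta\gamma\theta)_I=\sum_{j\in I}a_j[E_j]\,\theta_I+R_I.$$
Adding these proves (6).

**Step 2: $\gamma$ is injective on $\bigoplus_iH^1(E_i)$ and on $\bigoplus_{i<j}H^0(E_{ij})$.** The map $\gamma$ is real and has Hodge bidegree $(1,1)$. So it suffices to treat a family $\theta\in K^q$ of holomorphic $p$-forms with $\gamma\theta=0$, where $(p,q)=(1,1)$ or $(0,2)$. Put
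$$\mu_k=(\sqrt{-1})^p\,\langle\ell^k\kappa^{n-2-k}\theta,\theta\rangle\qquad(0\le k\le n-2).$$
For $0\le k\le n-3$, (6) and (5) give
$$\mu_{k+1}-\mu_k=(\sqrt{-1})^p\,\langle\ell^k\kappa^{n-3-k}\delta\theta,\delta\theta\rangle\ge0.$$
The inequality holds because $\delta\theta$ again consists of holomorphic $p$-forms, so each integrand is pointwise nonnegative. Hence
$$\mu_0\le\mu_{n-2}=(\sqrt{-1})^p\sum_Ia_I\int_{E_I\cap S}\theta_I\wedge\overline{\theta_I}.$$

The right side vanishes in both cases.

- If $p=1$, each $E_i\cap S$ is a disjoint union of smooth rational curves, which carry no nonzero holomorphic $1$-form.
- If $p=0$, the sum runs over the nodes of $C$. Integrating $(\gamma\theta)_i=0$ over a component $\Gamma$ of $E_i\cap S$ gives
$$\sum_{j\ne i}\ \sum_{z\in\Gamma\cap E_j}a_j\,\theta_{ji}(z)=0.$$
So no component of $C$ contains exactly one node at which $\theta\neq0$. A nonempty set of edges in a finite forest has a leaf. Therefore $\theta$ vanishes at every node.

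Thus $\mu_0\le0$. Since $\kappa$ is Kähler, $\mu_0>0$ unless $\theta=0$. So $\theta=0$.

**Step 3: conclusion.** By Step 2 and (5), the maps
$$\delta\colon H^{2n-3}(Y)\to\bigoplus_iH^{2n-3}(E_i),\qquad\delta\colon\bigoplus_iH^{2n-4}(E_i)\to\bigoplus_{i<j}H^{2n-4}(E_{ij})$$
are surjective. For dimension reasons, their targets are the only terms of total degree $2n-3$ on the first page of the Mayer–Vietoris spectral sequence of $E=\bigcup E_i$.

The second surjectivity therefore shows that $H^{2n-3}(E)$ injects into $\bigoplus_iH^{2n-3}(E_i)$. The first then shows that $H^{2n-3}(Y)\to H^{2n-3}(E)$ is surjective. Dually, the last map in the exact sequence
$$H^2(Y)\to H^2(U)\to H_{2n-3}(E)\to H_{2n-3}(Y)$$
is injective. So $H^2(Y)\to H^2(U)$ is surjective over $\mathbb C$, and hence over $\mathbb Q$. ∎
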